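# A short proof of Löwner's theorem in several noncommuting variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pálfia's theorem characterizes positive operator monotone free functions by concavity, by a Schur complement formula, and by analytic continuation. We give a short, self-contained proof, valid on all Hilbert spaces. Its core is the matrix identity $F(A)vv^*=H_0+\sum_j A_jH_j$ with $H_j\ge0$, obtained by separating a point from a finite-dimensional cone. No regularity of $F$ is assumed or established in advance, and the one-variable Löwner theorem is not used.

## 1. The theorem

Hilbert spaces are complex, and $T>0$ means $T\ge\delta I$ for some $\delta>0$. Put
$$\mathbb P(E)=\{T\in\mathcal B(E):T>0\},\qquad \Pi(E)=\{T\in\mathcal B(E):\operatorname{Im}T>0\}.$$
Operations and inequalities on tuples $X=(X_1,\dots,X_k)$ are coordinatewise. **For every tuple we set $X_0=I$.**

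As in [P1], a *free function* is a family of maps $F:\mathbb P(E)^k\to\mathbb P(E)$, one for each Hilbert space $E$, such that
$$F(X\oplus Y)=F(X)\oplus F(Y),\qquad F(U^*XU)=U^*F(X)U\quad(U\text{ unitary}).$$
The second rule extends to unitaries between different spaces: apply it to $X\oplus U^*XU$ and $\left(\begin{smallmatrix}0&U\\U^*&0\end{smallmatrix}\right)$. For a *scalar tuple* $t_E=(tI_E,\dots,tI_E)$, splitting off an arbitrary line from $E$ gives
$$F(t_E)=F(t_{\mathbb C})\,I_E.\tag{1}$$

A *partition* on a Hilbert space $K$ is a tuple $C=(C_0,\dots,C_k)$ of positive semidefinite operators with sum $I$. For $e\in K$, let $J_e:E\to K\otimes E$ be the map $x\mapsto e\otimes x$, and define
$$L_C(X)=\sum_{j=0}^kC_j\otimes X_j,\qquad G_{C,e}(X)=J_e^*L_C(X)^{-1}J_e .$$
If $0<aI\le X_j\le bI$ for $0\le j\le k$, then
$$aI\le L_C(X)\le bI,\qquad G_{C,e}(X)\ge b^{-1}\|e\|^2I.\tag{2}$$
Hence $G_{C,e}$ and its pointwise inverse are free functions when $e\neq0$.

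For a state $w$ on $\mathcal B(K)$, the slice map $w\otimes\mathrm{id}:\mathcal B(K\otimes E)\to\mathcal B(E)$ is the positive linear map given by
$$\langle(w\otimes\mathrm{id})(T)x,y\rangle=w\big((I\otimes y)^*T(I\otimes x)\big).$$

**Theorem.** *For a free function $F$ the following are equivalent, each condition being imposed on all Hilbert spaces $E$.*

**(a)** *$F$ is operator monotone: $X\le Y$ implies $F(X)\le F(Y)$.*

**(b)** *$F$ is operator concave: $F((1-t)X+tY)\ge(1-t)F(X)+tF(Y)$ for $0\le t\le1$.*

**(c)** *There are a Hilbert space $K$, a closed subspace $K_0$, operators $B_0,\dots,B_k\ge0$ on $K$ with $B_0\ge\sum_{j\ge1}B_j$, and a state $w$ on $\mathcal B(K)$, such that*
$$F(X)=(w\otimes\mathrm{id})\big(M_{11}-M_{12}M_{22}^{-1}M_{21}\big),\qquad M=B_0\otimes I+\sum_{j=1}^kB_j\otimes(X_j-I).$$
*The blocks refer to the decomposition $(K_0\otimes E)\oplus(K_0^\perp\otimes E)$.*

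**(d)** *Either $F$ is constant, or $F$ has a free analytic continuation to $\Pi^k$ that maps $\Pi^k$ into $\Pi$.*

**(e)** *There are a partition $C$ and a vector $e\ne0$ such that $F(X)^{-1}=G_{C,e}(X)$ for all $X$.*

The equivalence of (a)–(d) is the main theorem of [P1]. Condition (e) is the normal form through which we prove it. Three points of interpretation are needed.

* If $M_{22}$ is not invertible, the Schur complement in (c) means, as in [P1], the shorted operator $\mathcal S(M)$. For $M\ge0$ this is the positive operator determined by
$$\langle\mathcal S(M)\xi,\xi\rangle=\inf_{\eta\in K_0^\perp\otimes E}\langle M(\xi+\eta),\xi+\eta\rangle;\tag{3}$$
see [AT]. The representation we construct has $M>0$, so its inverses are ordinary bounded inverses.

* A *free analytic continuation* is an extension that is norm continuous on $\Pi(E)^k\cup\mathbb P(E)^k$, is holomorphic on $\Pi(E)^k$, and respects direct sums and similarities there. Ours will be holomorphic on an open set containing this union.

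* Constants are not mentioned in condition (d) of [P1]. They must be excepted, since $F\equiv I$ is monotone and its continuation has zero imaginary part. Alternatively, one can require only $\operatorname{Im}F\ge0$ on $\Pi^k$. Our proof covers both formulations.

## 2. Earlier proofs and what is new

The one-variable theorem is due to Löwner [L]. In several noncommuting variables I know of the following approaches.

* Pascoe and Tully-Doyle [PT1] proved the continuation theorem on matrices, for functions assumed to be real analytic.

* Pálfia [P1] first proves concavity, norm continuity and matrix convexity of the hypograph. Subgradients and a minimax argument of Effros–Winkler type [EW] then give supporting pencils, whose Schur complements are assembled by compactness. Estimates for sectorial operators and a free identity theorem give the continuation. The passage to infinite dimensions uses a noncommutative Stone–Weierstrass theorem and, for nonseparable spaces, an extra semicontinuity assumption. The sequel [P2] develops the supporting pencil method on arbitrary Hilbert spaces and more general domains.

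* Pascoe [Pa] gave a brief deduction of the continuation theorem on matrices. It takes the Löwner theorem in commuting variables of Agler, McCarthy and Young [AMY] as a black box, and it does not give (c).

* The "royal road" of Pascoe and Tully-Doyle [PT2] starts from the one-variable theorem. It proves analyticity by mollification and a quantitative wedge-of-the-edge theorem, and then builds local realizations from power series.

The papers [PT1, Pa, PT2] allow more general domains than the theorem above. I make no claim about that generality.

**What is new** is the proof of (a)⇒(e), which rests on three simplifications.

1. Supporting pencils are unnecessary. One algebraic identity suffices (Lemma 2), and it follows from monotonicity by finite-dimensional separation. Continuity, concavity, matrix convexity and minimax play no part.
2. We represent $F^{-1}$, using pencils normalized to equal $I$ at the identity tuple. By (2) they are uniformly invertible at each point, so the formula is obtained on the whole cone at once.
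3. An order sandwich passes from matrices to arbitrary Hilbert spaces, with no continuity or separability hypothesis.

Beyond elementary operator theory, the whole proof uses only separation in $\mathbb R^N$, the Banach–Alaoglu theorem, the GNS construction and, for (d)⇒(a), Schwarz reflection. It yields (c) with $\dim K_0=1$, with $B_0$ scalar, and with $w$ a vector state.

**Borrowed ideas.** Lemma 1 is the dilation argument of Hansen [H] and Hansen–Pedersen [HP], also used in [P1, P2]. In one variable, combining such an inequality with Hahn–Banach is the idea behind the interpolation-theoretic proofs of Sparr [S] and Ameur [A]. The dual form of Lemma 2 is a several-variable relative of the Lyapunov order of Cohen and Lewkowicz [CL]. The use of direct sums and compactness in Lemma 4 follows [P1]. Resolvent formulas involving partitions appear in [PT1].

## 3. Proof that (a) implies (e)

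Let $F$ be operator monotone. Multiplying $F$ by a positive constant only rescales $e$, so assume $F(1_{\mathbb C})=1$. In Lemmas 1–3, $A\in\mathbb P(\mathbb C^n)^k$ and $A_0=I$.

**Lemma 1.** *If $V\in M_n$ satisfies $V^*A_jV<A_j$ for $0\le j\le k$, then $V^*F(A)V\le F(A)$.*

*Proof.* The case $j=0$ lets us define $D=(I-V^*V)^{1/2}$. Let $U$ be a unitary on $\mathbb C^n\oplus\mathbb C^n$ with first block column $\binom VD$. Choose $\varepsilon>0$ with $V^*A_jV+\varepsilon D^2<A_j$ for all $j$. Then, for large $r$,
$$U^*(A_j\oplus\varepsilon I)U\le A_j\oplus rI\qquad(1\le j\le k).$$
Indeed, the difference has the form $\left(\begin{smallmatrix}P&Q\\Q^*&rI-N\end{smallmatrix}\right)$ with $P>0$, and this is positive once $rI\ge N+Q^*P^{-1}Q$. Applying $F$ and comparing upper left blocks gives
$$V^*F(A)V+F(\varepsilon_{\mathbb C})D^2\le F(A).$$
Since $F(\varepsilon_{\mathbb C})>0$, the lemma follows. ∎

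**Lemma 2.** *For each $v\in\mathbb C^n$ there are matrices $H_0,\dots,H_k\ge0$ with*
$$F(A)vv^*=\sum_{j=0}^kA_jH_j .$$

*Proof.* The matrices $\sum_jA_jH_j$ with all $H_j\ge0$ form a convex cone in the real vector space $M_n$. The cone is closed: we have $\operatorname{tr}\sum_jA_jH_j\ge a\sum_j\operatorname{tr}H_j$ for some $a>0$, so the $H_j$ stay bounded along any convergent sequence.

Suppose $F(A)vv^*$ is outside the cone. Then some functional $T\mapsto\operatorname{Re}\operatorname{tr}(Z^*T)$ is nonnegative on the cone and negative at $F(A)vv^*$. Testing on the matrices $A_jxx^*$, we get
$$\operatorname{Re}(Z^*A_j)\ge0\quad(0\le j\le k),\qquad v^*\operatorname{Re}(Z^*F(A))\,v<0 .$$
After adding a small positive multiple of $I$ to $Z$, all these inequalities are strict.

Put $V=I-tZ$. For self-adjoint $T$,
$$V^*TV=T-2t\operatorname{Re}(Z^*T)+O(t^2).$$
So for small $t>0$ we have $V^*A_jV<A_j$ for all $j$, while $v^*V^*F(A)Vv>v^*F(A)v$. This contradicts Lemma 1. ∎

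A change of basis turns this identity into (e) at one tuple and one vector.

**Lemma 3.** *For each nonzero $u\in\mathbb C^n$ there are a partition $C$ on some $\mathbb C^m$ and a vector $e\in\mathbb C^m$ with $G_{C,e}(A)u=F(A)^{-1}u$.*

*Proof.* Lemma 2 with $v=F(A)^{-1}u$ gives $\sum_jA_jH_j=uv^*$. Write $\sum_jH_j=TT^*$ with $T:\mathbb C^m\to\mathbb C^n$ injective. The range of $T$ contains the range of each $H_j$. It therefore contains $v$, because $vu^*=\sum_jH_jA_j$ and $u\neq0$. Hence $v=Tf$ for some $f$, and $H_j=TD_jT^*$ for a partition $D$ on $\mathbb C^m$. Cancelling the surjective right factor $T^*$ gives
$$\sum_{j=0}^kA_jTD_j=uf^*,\qquad Tf=v.\tag{4}$$

Let $C_j=\overline{D_j}$ and $e=\bar f$, with entrywise conjugation. Identify $\mathbb C^m\otimes\mathbb C^n$ with the $n\times m$ matrices by $\bar y\otimes x\leftrightarrow xy^*$. Then
$$L_C(A)T=\sum_jA_jTD_j,\qquad J_eu=uf^*,\qquad J_e^*T=Tf.$$
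Thus (4) says $L_C(A)T=J_eu$ and $J_e^*T=v$, whence $J_e^*L_C(A)^{-1}J_eu=v$. ∎

**Lemma 4.** *There are a partition $C$ and a unit vector $e$ such that $G_{C,e}(A)=F(A)^{-1}$ for all $n$ and all $A\in\mathbb P(\mathbb C^n)^k$.*

*Proof.* Let $\widehat C$, acting on $\widehat K$, be the direct sum of all partitions on the spaces $\mathbb C^m$, $m\ge1$. For each pair $(A,u)\in\mathbb P(\mathbb C^n)^k\times\mathbb C^n$, $n\geq 1$, consider the following condition on a state $\varphi$ of $\mathcal B(\widehat K)$:
$$(\varphi\otimes\mathrm{id})\big(L_{\widehat C}(A)^{-1}\big)\,u=F(A)^{-1}u.\tag{5}$$
It is weak-$*$ closed, since $\varphi\otimes\mathrm{id}$ just applies $\varphi$ to the entries of an $n\times n$ matrix over $\mathcal B(\widehat K)$.

Given finitely many pairs, adjoin the pair $(1_{\mathbb C},1)$ and apply Lemma 3 to their direct sum. Both $F$ and $G_{C,e}$ respect direct sums, so the resulting $C$ and $e$ work for each pair separately. The adjoined pair gives $\|e\|^2=1$. Regarded as a vector in the summand of $\widehat K$ belonging to $C$, the vector $e$ defines a state satisfying (5) for all the given pairs.

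By weak-$*$ compactness, one state $\varphi$ satisfies (5) for all pairs. Take its GNS representation $\varphi=\langle\pi(\cdot)e,e\rangle$ and put $C_j=\pi(\widehat C_j)$. Then $C$ is a partition. Applied entrywise, $\pi$ is a unital homomorphism, so it carries $L_{\widehat C}(A)^{-1}$ to $L_C(A)^{-1}$. Now (5) reads $G_{C,e}(A)u=F(A)^{-1}u$. ∎

**Passage to arbitrary $E$.** Take $C$ and $e$ from Lemma 4, and let $R(X)=G_{C,e}(X)^{-1}$. The free functions $F$ and $R$ agree in finite dimensions. By (1) they also agree on all scalar tuples. They therefore agree on every tuple in $\mathbb P(E)^k$ of the form $(tI+N_1,\dots,tI+N_k)$, with $t>0$ and each $N_j$ of finite rank. Indeed, such a tuple is the direct sum of a scalar tuple and a tuple on the span of the ranges of the $N_j$.

Let $X\in\mathbb P(E)^k$, and choose $0<a\le1\le b$ with $aI\le X_j\le bI$. For a finite rank orthogonal projection $P$ on $E$ and $1\le j\le k$, put
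$$X_j^-=aI+(X_j-aI)^{1/2}P(X_j-aI)^{1/2},$$
$$X_j^+=bI-(bI-X_j)^{1/2}P(bI-X_j)^{1/2}.$$
Then $aI\le X_j^-\le X_j\le X_j^+\le bI$, so monotonicity gives
$$R(X^-)=F(X^-)\le F(X)\le F(X^+)=R(X^+).\tag{6}$$

As $P$ increases to $I$ along the net of finite rank projections, $X^\pm\to X$ strongly. These nets are bounded, so $L_C(X^\pm)\to L_C(X)$ strongly. Inversion is strongly continuous on each set $\{T:T\ge\delta I\}$ with $\delta>0$, because $S^{-1}-T^{-1}=S^{-1}(T-S)T^{-1}$. Using this twice, with the bounds (2), we get $R(X^\pm)\to R(X)$ strongly. Now (6) gives $F(X)=R(X)$, which is (e). ∎

## 4. The remaining implications

We prove (e)⇒(c)⇒(b)⇒(a) and (e)⇒(d)⇒(a). These arguments are standard in kind.

**(e)⇒(c).** Take $K_0=\mathbb Ce$, $B_0=\|e\|^{-2}I$ and $B_j=\|e\|^{-2}C_j$ for $j\ge1$. Let $w$ be the vector state of $e/\|e\|$. Then $M=\|e\|^{-2}L_C(X)>0$. Under the identification $K_0\otimes E=E$, condition (e) says $F(X)^{-1}=(M^{-1})_{11}$. The block inversion formula gives $F(X)=M_{11}-M_{12}M_{22}^{-1}M_{21}$.

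**(c)⇒(b).** The operator
$$M=\Big(B_0-\sum_{j\ge1}B_j\Big)\otimes I+\sum_{j\ge1}B_j\otimes X_j$$
is positive semidefinite and affine in $X$. By (3), each $\langle\mathcal S(M)\xi,\xi\rangle$ is an infimum of affine functions of $X$. So $\mathcal S(M)$ is concave in $X$, and the positive linear map $w\otimes\mathrm{id}$ preserves concavity.

**(b)⇒(a).** If $X\le Y$ and $x\in E$, then $t\mapsto\langle F(X+t(Y-X))x,x\rangle$ is concave and nonnegative on $[0,\infty)$. Such a function is nondecreasing. Compare $t=0$ with $t=1$.

**(e)⇒(d).** Let $\Omega(E)$ be the set of $Z\in\mathcal B(E)^k$ for which some $\lambda\in\mathbb C$ satisfies $\operatorname{Re}(\lambda Z_j)>0$ for all $0\le j\le k$. This set is open. It contains $\mathbb P(E)^k$ (take $\lambda=1$) and $\Pi(E)^k$ (take $\lambda=\varepsilon-i$ with $\varepsilon>0$ small).

An operator $T$ with $\operatorname{Re}T>0$ is invertible, and $\operatorname{Re}(T^{-1})=T^{-1}(\operatorname{Re}T)(T^{-1})^*>0$. Apply this first to $\lambda L_C(Z)$ and then to $\lambda^{-1}G_{C,e}(Z)$. It follows that $R(Z)=G_{C,e}(Z)^{-1}$ is defined and holomorphic on $\Omega(E)$. It extends $F$, and its formula shows that it respects direct sums and similarities.

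If $C_le=0$ for all $l\ge1$, then $L_C(X)J_e=J_e$ and $F$ is constant. Otherwise fix $l\ge1$ with $C_le\ne0$. Let $Z\in\Pi(E)^k$, with $\operatorname{Im}Z_j\ge\delta I>0$ for $j\geq1$, and write $L=L_C(Z)$ and $G=G_{C,e}(Z)$. For $x\in E$, put $\xi=L^{-1}(e\otimes x)$ and $\xi_j=(C_j\otimes I)\xi$. Since $C_j\ge C_j^2$,
$$-\langle(\operatorname{Im}G)x,x\rangle=\langle(\operatorname{Im}L)\xi,\xi\rangle\ge\delta\sum_{j\ge1}\|\xi_j\|^2 .$$
Applying $C_l\otimes I$ to the identity $e\otimes x=\xi+\sum_{j\ge1}(I\otimes(Z_j-I))\xi_j$ gives
$$\|C_le\|\,\|x\|\le\kappa\max_{j\ge1}\|\xi_j\|,\qquad\kappa=1+\sum_{j\ge1}\|Z_j-I\|.$$
Hence $-\operatorname{Im}G\ge\delta\kappa^{-2}\|C_le\|^2I$, and so
$$\operatorname{Im}R(Z)=G^{-1}(-\operatorname{Im}G)(G^{-1})^*>0.$$

**(d)⇒(a).** Constants are monotone. Suppose then that $F$ has a continuation with $\operatorname{Im}F\ge0$ on $\Pi^k$. For $X<Y$ in $\mathbb P(E)^k$ and $x\in E$, put
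$$h(z)=\langle F(X+z(Y-X))x,x\rangle .$$
This function is holomorphic, with $\operatorname{Im}h\ge0$, in the upper half-plane. It extends continuously, with real values, to an open interval containing $[0,1]$. By Schwarz reflection it is holomorphic across that interval, and there
$$h'(t)=\lim_{s\downarrow0}\frac{\operatorname{Im}h(t+is)}{s}\ge0 .$$
Thus $h(0)\le h(1)$, and so $F(X)\le F(Y)$. For $X\le Y$, apply this to $Y+\varepsilon_E$ and let $\varepsilon\downarrow0$, using the continuity in (d).

This completes the proof of the theorem. ∎

## 5. Remarks

**One variable.** For $k=1$, apply the spectral theorem to $C_1$ in (e). Every operator monotone $f:(0,\infty)\to(0,\infty)$ then satisfies
$$\frac1{f(x)}=\int_{[0,1]}\frac{d\mu(t)}{1-t+tx}$$
for a finite positive measure $\mu$. This is a form of Löwner's theorem for positive functions on the half-line.

**A single space suffices.** Suppose the free function $F$ is assumed monotone only on one infinite-dimensional space $E$. Padding matrix tuples with identity operators shows that $F$ is monotone on matrices, and Section 3 then gives (e) on $E$. The theorem therefore also holds with all five conditions imposed on that one space.

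**Commuting variables.** Lemmas 1–4 evaluate $F$ only at tuples built from the given tuples and scalar tuples by direct sums and unitary conjugation. They therefore hold verbatim for a positive monotone function defined only on commuting tuples of positive definite matrices and respecting these two operations. Such a function is the restriction of some $G_{C,e}^{-1}$, which is operator monotone and analytic by Section 4. This recovers the existence of the free analytic lifts of globally operator monotone functions proved in [P2].
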